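\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\allowdisplaybreaks

\begin{document}

\title{Division values of hypercomplex Weierstrass functions, Fueter's problem, and Poisson lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quaternionic, octonionic and Clifford analogues of the Weierstrass functions at division points. For every rational lattice of even rank at least four, we show that linear combinations of these values give powers of the CM periods of infinitely many imaginary quadratic fields. Hence no affine normalization makes the values algebraic, which answers negatively a question going back to Fueter. We also prove that the Coulomb potential of a rational four-dimensional crystal is zero or transcendental at each rational point, and that it is a non-zero linear form in logarithms at only finitely many of these points modulo periods.
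\end{abstract}

\section{Introduction}\label{sec-1}

We write $\N$ for the set of positive integers, $\Qb$ for the algebraic closure of $\Q$ in $\C$, and $\HH$ for the upper half-plane, and we put $e(z)=e^{2\pi iz}$. For each imaginary quadratic field $K$ we fix a non-zero period $\Omega_K$ of a holomorphic differential on an elliptic curve with complex multiplication by $K$, both defined over $\Qb$. It is unique up to an algebraic factor.

The model for our subject is the arithmetic of the lemniscate. Hurwitz \cite{Hu} showed that the sum of $\lambda^{-4k}$ over the non-zero Gaussian integers is a rational multiple of $\varpi^{4k}$, where $\varpi=\Gamma(1/4)^2/\sqrt{8\pi}$. Likewise, for any lattice $\mathfrak{a}\subset K$ one has
\begin{equation}\label{1-1}
\wp(x;\mathfrak{a})\in\Qb\,\Omega_K^2\qquad(x\in K\setminus\mathfrak{a}).
\end{equation}
Thus a single constant makes all the division values algebraic. Weber's function, a constant multiple of $\wp$, $\wp^2$ or $\wp^3$, then yields the abelian extensions of $K$.

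Fueter \cite{Fu1,Fu2} constructed analogous functions of a quaternionic variable and studied them for lattices with quaternionic multiplication. His construction was extended to Clifford algebras by Ryan \cite{Ry} and Krau{\ss}har \cite{Kr1}, and to octonions and Cayley--Dickson algebras in \cite{Kr2}. All these cases have the following form. For $x=(x_0,\dots,x_{n-1})\in\R^n$ put $\Re x=x_0$, $\bar x=(x_0,-x_1,\dots,-x_{n-1})$, $q_0(x)=\bar x/|x|^n$ and $\partial_j=\partial/\partial x_j$. For a lattice $\Lambda\subset\R^n$ define
\begin{equation}\label{1-2}
\zeta_\Lambda(x)=q_0(x)+\sum_{\lambda\in\Lambda\setminus\{0\}}\Bigl(q_0(x+\lambda)-q_0(\lambda)-\sum_{j=0}^{n-1}x_j\,\partial_jq_0(\lambda)\Bigr),
\qquad \wp_j=\partial_j\zeta_\Lambda .
\end{equation}
We call $\Lambda$ \emph{rational} if $\lambda\cdot\mu\in\Q$ for all $\lambda,\mu\in\Lambda$. Orders and ideals in definite quaternion or octonion algebras over $\Q$ are rational, as are the canonical lattices of \cite[\S3]{Kr2}. A \emph{division point} is an element of $\Q\Lambda\setminus\Lambda$, and its \emph{order} is its order in $\R^n/\Lambda$.

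Krau{\ss}har \cite{Kr1,Kr2} evaluated traces of division values of $\wp_j$ in terms of the quasi-periods of $\zeta_\Lambda$. Amir-Khosravi \cite{AK} found relations of Legendre type among the quasi-periods of quaternionic ideals. The basic question is whether the division values can be used to construct algebraic extensions of number fields, as those of Weber's function can. It is stated as an open problem in \cite[\S1]{Kr2}, where it is traced to Fueter's motivation for developing the theory.

Our first purpose is to show that the answer is negative, because the analogue of \eqref{1-1} already fails.

\begin{theorem}\label{T-1}
Let $n\geq4$ be even and let $\Lambda\subset\R^n$ be a rational lattice. Let $f$ be a partial derivative of $\zeta_\Lambda$ of order $k-1\geq0$, put $m=k+n/2-1$, and let $\rho:\R^n\to\R$ be a non-zero linear form.
\begin{enumerate}
\item[\rm(i)] There is $c\in\C^\times$ such that the $\Qb$-span of the numbers $\rho(f(x)-f(y))$, with $x,y$ division points, contains $c\,\Omega_K^m$ for infinitely many imaginary quadratic fields $K$.
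\item[\rm(ii)] For each $b\in\R$, there are division points $x$ of arbitrarily large order for which $\rho(f(x))+b$ is transcendental.
\end{enumerate}
\end{theorem}

The coefficients of $\rho$ are arbitrary real numbers. So if $A$ is any invertible affine map of $\R^n$, such as $z\mapsto\alpha z\beta+\gamma$ in the quaternions, then $A(f(x))$ has transcendental real part for infinitely many division points modulo $\Lambda$. Such a quaternion or octonion is not algebraic over $\Q$, and neither is any positive power of it. This excludes every normalization of Weber's type. For $\Lambda=2\Z^4$, two explicit identities illustrating (i) are given in Section \ref{sec-6}. One of them is
\begin{equation}\label{1-3}
\sum_{y\in\{0,1\}^4}(-1)^{y_0+y_3}\,\Re\wp_0\bigl((0,\tfrac12,0,0)+y\bigr)=2\varpi^3 .
\end{equation}

After the preparations of Section \ref{sec-2}, we state a general formula of Hurwitz type in Section \ref{sec-3}. We prove it in Section \ref{sec-4}, by finding cusp forms which are theta series both in $n$ variables and in two variables. Theorem \ref{T-1} is deduced in Section \ref{sec-5}.

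Our second purpose is to treat individual values. We can do this in the quaternionic case $n=4$ for the analogue of the logarithm of an elliptic unit, namely the Green function
\begin{equation}\label{1-4}
G(x)=\sum_{\lambda\in\Lambda}|x+\lambda|^{-2s}\Big|_{s=1},
\end{equation}
defined by analytic continuation in $s$. Let $\cL$ be the $\Qb$-span of all logarithms of non-zero algebraic numbers. Note that $\pi\in\cL$.

\begin{theorem}\label{T-2}
Let $\Lambda\subset\R^4$ be a rational lattice, let $y_1,\dots,y_r\in\Q\Lambda$ be distinct modulo $\Lambda$, and let $c_1,\dots,c_r\in\Q^\times$. Put $\Phi(x)=\sum_jc_jG(x+y_j)$, and let $x$ run over the points of $\Q\Lambda/\Lambda$ other than the $-y_j$.
\begin{enumerate}
\item[\rm(i)] Each value $\Phi(x)$ is zero or transcendental.
\item[\rm(ii)] There are only finitely many $x$ for which $\Phi(x)$ is a non-zero element of $\Qb+\cL$.
\item[\rm(iii)] If all $c_j$ are positive, there are only finitely many $x$ with $\Phi(x)=0$.
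\end{enumerate}
In particular, $G(x)\notin\Qb+\cL$ for all but finitely many division points modulo $\Lambda$.
\end{theorem}

This should be compared with the work of Bailey, Borwein, Crandall and Zucker \cite{BBCZ} on the Poisson sums
\[
\phi_n(x)=\frac1{\pi^2}\sum_{\mu\in(1+2\Z)^n}\frac{e^{\pi i\mu\cdot x}}{|\mu|^2}.
\]
They proved that $\pi\phi_2(x)$ is the logarithm of an algebraic number at rational points. In dimension four, $4\pi^2\phi_4$ is the function $\Phi$ given by charges $(-1)^{\lambda_0+\dots+\lambda_3}$ at the points $\lambda\in\Z^4$. It vanishes on the boundary of the cube $(-\frac12,\frac12)^4$, and it is positive inside by the maximum principle. Therefore $\pi^2\phi_4(x)$ is transcendental at every rational point $x\neq0$ of this cube, and lies in $\Qb+\cL$ at only finitely many of them. The proof of Theorem \ref{T-2} occupies Section \ref{sec-7}.

\section{Preliminaries}\label{sec-2}

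From now on $n\geq4$ is even, $\Lambda\subset\R^n$ is rational, and $V=\Q\Lambda$. Harmonic polynomials are homogeneous and have complex coefficients. We write $\tau=t+iv\in\HH$ and $d\mu=v^{-2}dt\,dv$. Modular forms are holomorphic and belong to some principal congruence subgroup $\Gamma(N)$. For such a form $h=\sum_{\nu\in\Q}a_\nu e(\nu\tau)$, let $L(h,s)$ be the continuation of $\sum_{\nu>0}a_\nu\nu^{-s}$.

\subsection{Theta series and lattice sums}

For a finite-dimensional $\Q$-vector space $W$, let $\cS(W)$ be the space of functions $W\to\C$ which are supported on a lattice and periodic under a lattice. Let $\cS(W,\Qb)$ consist of those with algebraic values. Suppose that $W\subset V$ has even dimension $d>0$, and that $P$ is harmonic of degree $k$ on $W\otimes\R$. For $\varphi\in\cS(W)$ put
\[
\theta(\tau;\varphi,P)=\sum_{y\in W}\varphi(y)P(y)e(|y|^2\tau),\qquad
Z(\varphi,P)=L\bigl(\theta(\cdot\,;\varphi,P),\,k+d/2-1\bigr).
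\]
This theta series is a modular form of weight $k+d/2$, and it is a cusp form if $k\geq1$ (see \cite[\S2]{Sh3}). The space
\[
\Theta(W,P)=\{\theta(\cdot\,;\varphi,P)\mid\varphi\in\cS(W)\}
\]
is stable under the slash action of $\SL_2(\Q)$. Indeed, translation by $b\in\Q$ multiplies $\varphi(y)$ by $e(b|y|^2)$, the inversion replaces $\varphi$ by a multiple of its finite Fourier transform, and these elements generate the group.

For $P$ harmonic of degree $k\geq0$ on $\R^n$, put $m=k+n/2-1$ and
\begin{equation}\label{2-1}
F_P(x)=\sum_{\lambda\in\Lambda}\frac{P(x+\lambda)}{|x+\lambda|^{2s}}\bigg|_{s=m}\qquad(x\in\R^n\setminus\Lambda).
\end{equation}
Thus $G=F_1$ when $n=4$.

\begin{lemma}\label{L-term}
The function $F_P$ is smooth and $\Lambda$-periodic. If $j\geq0$ and $j+k\geq3$, its derivatives of order $j$ are obtained by putting $s=m$ in \eqref{2-1} and differentiating termwise.
\end{lemma}

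\begin{proof}
For large $\Re s$ the series equals
\begin{equation}\label{2-2}
\frac{(2\pi)^s}{\Gamma(s)}\int_0^\infty\sum_{\lambda\in\Lambda}P(x+\lambda)e^{-2\pi v|x+\lambda|^2}\,v^{s-1}dv .
\end{equation}
By Poisson summation, the inner sum is $Cv^{-n/2}+O(e^{-c/v})$ as $v\to0$. Here $c>0$, the constant $C$ is independent of $x$ and vanishes if $k\geq1$, and the error estimate holds for every $x$-derivative. So \eqref{2-2} continues in $s$, smoothly in $x$. Its only possible pole is at $s=n/2$ when $k=0$, and this point differs from $m$. After $j$ differentiations, the terms of the series are $O(|\lambda|^{-n-1/2})$ for $\Re s\geq m-1/4$. The last assertion follows by analytic continuation.
\end{proof}

\subsection{Results quoted from the literature}

The first result contains \eqref{1-1}. The case $m=2$ is due to Damerell \cite{Da}.

\begin{prop}[see {\cite[Chapters VI and VIII]{We}}]\label{P-CM}
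Let $U=\beta K\subset\C$ with $\beta\in\Qb^\times$, let $\varphi\in\cS(U,\Qb)$, and let $m\geq2$. Then
\[
\sum_{z\in U\setminus\{0\}}\varphi(z)\,z^m|z|^{-2s}\Big|_{s=m}\in\Qb\,\Omega_K^m .
\]
\end{prop}

\begin{prop}[Schneider \cite{Sc}]\label{P-Sch}
If $K\neq K'$, then $\Omega_K/\Omega_{K'}$ is transcendental.
\end{prop}

Next, the cuspidal spectrum of $\SL_2$ has multiplicity one \cite[Theorem 4.1.1]{Ra}. By strong approximation this takes the following classical form.

\begin{prop}[Ramakrishnan]\label{P-mult}
The cusp forms of a given weight $\geq2$, of all levels, form a direct sum of pairwise non-isomorphic irreducible $\SL_2(\Q)$-modules. Consequently, two $\SL_2(\Q)$-stable subspaces with zero intersection are orthogonal for the Petersson product.
\end{prop}

Finally we recall the analytic subgroup theorem.

\begin{prop}[W\"ustholz \cite{Wu}; see {\cite[Chapter 6]{HW}}]\label{P-AST}
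Let $\mathcal{G}$ be a connected commutative algebraic group over $\Qb$, and let $\mathfrak{b}$ be a $\Qb$-subspace of $\mathrm{Lie}\,\mathcal{G}$. If $u\in\mathfrak{b}\otimes\C$ and $\exp u\in\mathcal{G}(\Qb)$, then there is a connected algebraic subgroup $\mathcal{H}$ over $\Qb$ with $\mathrm{Lie}\,\mathcal{H}\subset\mathfrak{b}$ and $u\in\mathrm{Lie}\,\mathcal{H}\otimes\C$.
\end{prop}

\section{A formula of Hurwitz type}\label{sec-3}

Let $U\subset V$ be a plane, that is, a two-dimensional $\Q$-subspace. We attach to it the imaginary quadratic field $K(U)=\Q(\sqrt{-\det U})$, where $\det U$ is the Gram determinant of any basis. The next theorem says that the division values of $F_P$ contain the period of each of these fields.

\begin{theorem}\label{T-main}
Let $P\neq0$ be harmonic of degree $k\geq1$ on $\R^n$, and put $m=k+n/2-1$. There is $c\in\C^\times$ with the following property. For every plane $U\subset V$ and every $E\in\N$, there are division points $x_1,\dots,x_r$ of order greater than $E$ and algebraic numbers $\beta_1,\dots,\beta_r$ such that
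\begin{equation}\label{3-1}
\sum_{j=1}^r\beta_j=0,\qquad\sum_{j=1}^r\beta_jF_P(x_j)=c\,\Omega_{K(U)}^m .
\end{equation}
If $P$ takes algebraic values on $V$, we may take $c=1$.
\end{theorem}

\begin{remark}
The proof rests on the presence of CM forms among the theta series of $V$. For the norm form of a quaternion algebra, this can also be approached through Shimizu's realization \cite{Sz} of the Jacquet--Langlands correspondence. We use instead a direct computation which applies to every $V$. It is a classical version of a seesaw argument in the sense of Kudla \cite{Ku}, based on the theta lift from $\SL_2$ to $\mathrm{O}(2,2)$.
\end{remark}

\section{Proof of Theorem \ref{T-main}}\label{sec-4}

Fix a plane $U\subset V$ and put $K=K(U)$. Identify $U\otimes\R$ isometrically with $\C$ so that some non-zero vector of $U$ becomes real. Then $U=\beta K$ with $\beta\in\Qb^\times$. We need two lemmas.

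\begin{lemma}\label{L-key}
Let $F\neq0$ be a cusp form of weight $m\geq2$. Then $F\cdot\Theta(U,1)$ is not orthogonal to $\Theta(U,z^m)$.
\end{lemma}

\begin{lemma}\label{L-twist}
Let $h\neq0$ be a cusp form of weight $m+1\geq3$. Then $L(h(\cdot+b),m)\neq0$ for some $b\in\Q$.
\end{lemma}

We first introduce a kernel for the proof of Lemma \ref{L-key}. For $a,b\in\C$ put
\begin{equation}\label{4-1}
X=\frac{|a\tau+b|^2}{v},\qquad Y=\frac{|\bar a\tau+\bar b|^2}{v},\qquad
\Psi_{a,b}(\tau)=(\bar a\tau+\bar b)^me^{-2\pi(X+Y)} .
\end{equation}
The difference $\delta=Y-X=4\Im(a\bar b)$ does not depend on $\tau$.

\begin{lemma}\label{L-Poisson}
For $\psi\in\cS(U\times U)$, the function $\sum_{a,b\in U}\psi(a,b)\Psi_{a,b}(\tau)$ is a finite sum of functions $v^{m+1}g_1(\tau)\overline{g_2(\tau)}$ with $g_1\in\Theta(U,1)$ and $g_2\in\Theta(U,z^m)$.
\end{lemma}

\begin{proof}
Write $w\cdot a=\Re(w\bar a)$, and put
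\begin{align*}
T(a,w)&=(\bar w-\bar a)^m\,e\bigl(|w+a|^2\tau-|w-a|^2\bar\tau\bigr)\\
&=(\bar w-\bar a)^m\exp\bigl(8\pi it\,w\cdot a-4\pi v(|w|^2+|a|^2)\bigr).
\end{align*}
Let $p=ta+b$. We complete the square and use the mean value property of the harmonic factor to get
\begin{align*}
\int_{\R^2}T(a,w)\,e(4w\cdot b)\,dw
&=\frac1{4v}\Bigl(\frac{i\bar p}{v}-\bar a\Bigr)^m\exp\Bigl(-\frac{4\pi}{v}\bigl(|p|^2+v^2|a|^2\bigr)\Bigr)\\
&=\frac{i^m}{4v^{m+1}}\,\Psi_{a,b}(\tau).
\end{align*}
The pairing $4w\cdot b$ is rational on $U$. Hence Poisson summation in $b$ turns the given sum into $v^{m+1}\sum_{a,w}\psi'(a,w)T(a,w)$, where $\psi'\in\cS(U\times U)$ is independent of $\tau$. It remains to write $\psi'(a,w)$ as a finite sum of products $\varphi_1(w+a)\overline{\varphi_2(w-a)}$ with $\varphi_1,\varphi_2\in\cS(U)$.
\end{proof}

\begin{lemma}\label{L-int}
Let $F$ be a cusp form of weight $m$, and suppose that $\delta\neq0$. Then
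\begin{equation}\label{4-2}
\int_\HH|F\Psi_{a,b}|\,d\mu\ll_F|\delta|^{-1}e^{-\pi|\delta|}.
\end{equation}
If $\delta>0$, then $\tau_0=-b/a$ lies in $\HH$, and
\begin{equation}\label{4-3}
\int_\HH F\Psi_{a,b}\,d\mu=\delta^{-1}e^{-2\pi\delta}\,\bar a^m(\tau_0-\bar\tau_0)^mF(\tau_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta>0$. We have $\Im\tau_0=\delta/(4|a|^2)>0$. In the disc coordinate $\xi=(\tau-\tau_0)/(\tau-\bar\tau_0)$ we have $X/Y=|\xi|^2$, so $X=\delta|\xi|^2/(1-|\xi|^2)$. The set $\{X\leq R\}$ is therefore a disc with centre $\tau_0$ and hyperbolic area $4\pi R/\delta$. The mean value property of the holomorphic function $F(\tau)(\bar a\tau+\bar b)^m$ shows that the integral in \eqref{4-3} equals
\[
F(\tau_0)(\bar a\tau_0+\bar b)^m\cdot\frac{4\pi}{\delta}\int_0^\infty e^{-2\pi(2X+\delta)}dX,
\]
which is the stated value. Since $|F|\ll v^{-m/2}$, we also have
\[
|F\Psi_{a,b}|\ll Y^{m/2}e^{-2\pi(X+Y)}\ll e^{-\pi(X+Y)}.
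\]
Integrating in the same way gives \eqref{4-2}. For $\delta<0$ we exchange $X$ and $Y$ in this last integration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-key}]
Suppose that the two spaces are orthogonal. As $K\cap\HH$ is dense in $\HH$, we can choose $a_0,b_0\in U$ with $\tau_0=-b_0/a_0\in\HH$ and $F(\tau_0)\neq0$. Put $\delta_0=4\Im(a_0\bar b_0)>0$. Let $N\geq3$ be a multiple of the level of $F$, and let $\mathcal{M}_N$ be the set of integral $2\times2$ matrices congruent to the identity modulo $N$.

The set $\{(a_0,b_0)A\mid A\in\mathcal{M}_N\}$ is a coset of a lattice in $U\times U$. Hence Lemma \ref{L-Poisson} and our assumption give
\[
\int_{\Gamma(N)\backslash\HH}F\sum_{A\in\mathcal{M}_N}\Psi_{(a_0,b_0)A}\,d\mu=0 .
\]
For $\gamma\in\Gamma(N)$ we have $F(\gamma\tau)\Psi_{a,b}(\gamma\tau)=F(\tau)\Psi_{(a,b)\gamma}(\tau)$. Also $\det A\equiv1\pmod N$, so $\det A\neq0$ and $\Gamma(N)$ acts freely on $\mathcal{M}_N$. Unfolding, we obtain
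\begin{equation}\label{4-4}
\sum_{A\in\mathcal{M}_N/\Gamma(N)}\int_\HH F\,\Psi_{(a_0,b_0)A}\,d\mu=0 .
\end{equation}

If $A$ and $A\gamma$ both lie in $\mathcal{M}_N$ with $\gamma\in\SL_2(\Z)$, then $\gamma\in\Gamma(N)$. So there is one class of determinant $1$, and there are at most $\sum_{d\mid D,\,d>0}d\leq D^2$ classes of determinant $D$. The pair $(a_0,b_0)A$ has $\delta=\delta_0\det A$. By \eqref{4-2} the unfolding is justified, and the classes with $\det A\neq1$ contribute
\[
\ll\sum_{|D|\geq N-1}|D|\,e^{-\pi\delta_0|D|},
\]
which tends to $0$ as $N\to\infty$. By \eqref{4-3}, the class of the identity contributes a non-zero number independent of $N$. This contradicts \eqref{4-4}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-twist}]
Write $h=\sum_\nu a_\nu e(\nu\tau)$, and put $I(b)=\int_0^\infty h(b+iv)v^{m-1}dv$ for $b\in\R$. Uniformly in $b$, the integrand is $O(v^{(m-3)/2})$ near $0$ and decays exponentially at $\infty$. Since $m\geq2$, the function $I$ is continuous and periodic. Its Fourier coefficients are $\Gamma(m)(2\pi\nu)^{-m}a_\nu$, so $I(b)\neq0$ for some $b\in\Q$. For this $b$ we have $I(b)=\Gamma(m)(2\pi)^{-m}L(h(\cdot+b),m)$.
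\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
We begin with a special polynomial. Let $U^\perp$ be the orthogonal complement of $U$ in $V$. Choose non-zero orthogonal vectors $w_1,w_2\in U^\perp$, and put
\[
P_0(y)=\Im\Bigl(\frac{y\cdot w_1}{|w_1|}+i\,\frac{y\cdot w_2}{|w_2|}\Bigr)^k .
\]
This polynomial is harmonic and takes algebraic values on $V$. It is odd under the reflection $\iota$ in the hyperplane orthogonal to $w_2$, and $\iota$ preserves $V$.

The space $\Theta(U^\perp,P_0)$ contains a cusp form $F\neq0$ of weight $m$. To see this, take $y\in U^\perp$ with $P_0(y)\neq0$, and a coset of a lattice in which $y$ is the unique shortest vector. Since $F\cdot\Theta(U,1)\subset\Theta(V,P_0)$, Lemma \ref{L-key} and Proposition \ref{P-mult} yield
\[
\Theta(V,P_0)\cap\Theta(U,z^m)\neq\{0\}.
\]
Both spaces are spanned by the series attached to $\Qb$-valued functions, and these series have algebraic coefficients. By linear algebra, there are $\varphi\in\cS(V,\Qb)$ and $\varphi'\in\cS(U,\Qb)$ with
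\[
\theta(\tau;\varphi,P_0)=\theta(\tau;\varphi',z^m)\neq0 .
\]
After a rational translation of $\tau$, Lemma \ref{L-twist} allows us to assume that the common value $Z(\varphi,P_0)=Z(\varphi',z^m)$ is non-zero. By Proposition \ref{P-CM}, we may scale $\varphi$ by an algebraic number so that
\begin{equation}\label{4-5}
Z(\varphi,P_0)=\Omega_K^m .
\end{equation}
Replacing $\varphi$ by $(\varphi-\varphi\circ\iota)/2$ preserves \eqref{4-5}. So we may also assume that $\varphi(0)=0$ and that $\varphi$ has mean value zero.

Next we pass from $P_0$ to $P$. Let $H_k$ be the $\Qb$-space of harmonic polynomials of degree $k$ with algebraic values on $V$. The group $\mathrm{O}(V)$ of isometries of $V$ is dense in $\mathrm{O}(n)$, because reflections along vectors of $V$ are dense among all reflections. Hence it acts irreducibly on $H_k\otimes\C$. By Burnside's theorem, its image spans $\mathrm{End}_{\Qb}(H_k)$.

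Write $P=\sum_{l\geq1}c_lP_l$ in a basis $P_1,P_2,\dots$ of $H_k$, with $c=c_1\neq0$. The number $c$ is independent of $U$, and we can arrange that $c=1$ if $P\in H_k$. Apply the endomorphism which sends $P_1$ to $P_0$ and the other basis vectors to $0$. This gives a finite relation
\[
\sum_\gamma\alpha_\gamma\,P\circ\gamma=cP_0\qquad(\alpha_\gamma\in\Qb,\ \gamma\in\mathrm{O}(V)).
\]
The function $\psi=\sum_\gamma\alpha_\gamma\,\varphi\circ\gamma^{-1}\in\cS(V,\Qb)$ vanishes at $0$, has mean value zero, and satisfies $Z(\psi,P)=c\,\Omega_K^m$.

Finally, choose $M_0\in\N$ such that $\psi$ is periodic under $M_0\Lambda$, and put $M=E!\,M_0$. Let $y_1,\dots,y_r$ represent the support of $\psi$ modulo $M\Lambda$. Then
\[
Z(\psi,P)=M^{k-2m}\sum_j\psi(y_j)F_P(y_j/M),\qquad\sum_j\psi(y_j)=0 .
\]
Since $\psi(0)=0$, no $y_j$ lies in $M_0\Lambda$. Thus each $x_j=y_j/M$ has order greater than $E$, and \eqref{3-1} follows.
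\end{proof}

\section{Relations between $F_P$ and the Weierstrass functions}\label{sec-5}

We now compare the two summation procedures \eqref{1-2} and \eqref{2-1}, and then deduce Theorem \ref{T-1}.

\begin{prop}\label{P-rel}
Let $f$, $k$ and $\rho$ be as in Theorem \ref{T-1}. There is a harmonic polynomial $P\neq0$ of degree $k$ such that $\rho\circ f-F_P$ is affine if $k=1$, constant if $k=2$, and zero if $k\geq3$.
\end{prop}

\begin{proof}
Write $f=\partial^\alpha\zeta_\Lambda$. The components of $q_0$ are non-zero multiples of the functions $\partial_j|x|^{2-n}$. Hence $\rho(\partial^\alpha q_0)=R(\partial)|x|^{2-n}$, where $R$ is a product of $k$ non-zero linear forms. By \cite[Theorem 5.18]{ABR}, this equals $P(x)|x|^{-2m}$, where $P$ is a non-zero multiple of the harmonic polynomial congruent to $R$ modulo $|x|^2$. As $|x|^2$ is irreducible, it does not divide $R$, and so $P\neq0$.

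By \eqref{1-2} and Lemma \ref{L-term}, the functions $\rho\circ f$ and $F_P$ have the same derivatives of order $\max(0,3-k)$. The assertion follows, since $\R^n\setminus\Lambda$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
Fix $E\in\N$. Let $W_E$ be the $\Qb$-span of the numbers $\rho(f(x)-f(y))$, where $x,y$ are division points of order greater than $E$. For such points we claim that $F_P(x)-F_P(y)\in W_E$. This is immediate from Proposition \ref{P-rel} if $k\geq2$. If $k=1$, let $l$ be the linear part of $\rho\circ f-F_P$. Then $l(\lambda)=\rho(f(x+\lambda)-f(x))\in W_E$ for all $\lambda\in\Lambda$. Hence $l(V)\subset W_E$, and the claim follows again.

Theorem \ref{T-main} now gives $c\,\Omega_{K(U)}^m\in W_E$ for every plane $U\subset V$. To see that infinitely many fields occur, take orthogonal vectors $w_1,w_2,w_3\in V$ with $a_j=|w_j|^2\in\N$. For $r\in\Z$, the plane spanned by $w_1$ and $w_2+rw_3$ has determinant $a_1(a_2+a_3r^2)$. Infinitely many primes $p\nmid2a_1a_2a_3$ divide some value $a_2+a_3r^2$. Replacing $r$ by $r+p$ if necessary, we may assume that $p$ divides it exactly once, and then $p$ ramifies in the corresponding field. This proves (i).

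If (ii) were false, we would have $W_E\subset\Qb$ for some $E$. Then $(\Omega_K/\Omega_{K'})^m$ would be algebraic for two different fields, contrary to Proposition \ref{P-Sch}.
\end{proof}

\begin{remark}
Theorem \ref{T-1} does not decide the nature of a prescribed single value of $f$, and our method does not apply to odd $n$. Grothendieck's period conjecture predicts that the numbers $\Omega_K$ are algebraically independent, and a proof has recently been announced (see \cite[\S3]{Xi} for the statement and its source). Granting this, part (i) shows that the numbers $\rho(f(x))$ generate a field of infinite transcendence degree. No result of this paper depends on that announcement.
\end{remark}

\section{Explicit examples}\label{sec-6}

For $\Lambda=2\Z^4$, suitable coincidences of theta series come from classical identities. Put
\[
\Phi_1(x)=\sum_{y\in\{0,1\}^4}(-1)^{y_0+y_3}G(x+y),\qquad
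\Phi_2(x)=\sum_{y\in\{0,1\}^4}(-1)^{y_0+y_1+y_2+y_3}G(x+y),
\]
so that $\Phi_2=4\pi^2\phi_4$. In this section $u$ runs over $\frac12+\Z$. We write $\mathrm{cn}(z,\kappa)$ for Jacobi's elliptic function, and $\mathbf{K}$, $\mathbf{K}'$ for the complete elliptic integrals of modulus $\kappa$.

\begin{example}
Jacobi's derivative formula reads
\[
\sum_{\lambda_1,\lambda_2,\lambda_3\in\Z}(-1)^{\lambda_3}q^{(\lambda_1+1/2)^2+\lambda_2^2+\lambda_3^2}=2\sum_uu\sin(\pi u)\,q^{u^2}.
\]
Put $q=e^{-2\pi v}$, multiply by $\sum_{a\in\Z}(-1)^aq^{(t+a)^2}$ with $t\in\R$, and integrate as in \eqref{2-2} with $s=1$. The new factor is $O(e^{-c/v})$ as $v\to0$, so the sum over $u$ may be taken outside the integral. We get
\[
\Phi_1(t,\tfrac12,0,0)=\sum_u\sum_{a\in\Z}\frac{(-1)^a\,2u\sin\pi u}{(t+a)^2+u^2}
=2\pi i\sum_u\frac{\sin\pi u}{\sin\pi(t+iu)} .
\]
The last series is meromorphic in $t$ and changes sign under $t\mapsto t+1$ and $t\mapsto t+i$. Up to these translations it has one simple pole, at $i/2$, with residue $-2i$. These properties determine it, so
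\begin{equation}\label{6-1}
\Phi_1(t,\tfrac12,0,0)=2\varpi\,\mathrm{cn}\bigl(\sqrt2\,\varpi t,1/\sqrt2\bigr).
\end{equation}
By Lemma \ref{L-term}, $\partial_0^2G+2\Re\wp_0$ is constant. Differentiating \eqref{6-1} twice at $t=0$ therefore gives \eqref{1-3}.
\end{example}

\begin{example}
Euler's series for $\eta$ and Jacobi's series for $\eta^3$ give
\[
\Bigl(\sum_{a\in\Z}(-1)^aq^{(a+1/6)^2}\Bigr)^3=\sum_uu\sin(\pi u)\,q^{u^2/3}.
\]
This identity also underlies the three-dimensional evaluation of Forrester and Glasser \cite{FG}. The same computation as above yields
\[
\Phi_2(t,\tfrac16,\tfrac16,\tfrac16)=\sqrt3\,\pi i\sum_u\frac{\sin\pi u}{\sin\pi(t+iu/\sqrt3)}
=2\sqrt3\,\kappa\mathbf{K}\,\mathrm{cn}(2\mathbf{K}t,\kappa),
\]
where $\mathbf{K}'/\mathbf{K}=1/\sqrt3$, that is,
\[
\kappa=\frac{\sqrt6+\sqrt2}{4},\qquad\mathbf{K}=\frac{3^{3/4}\,\Gamma(1/3)^3}{2^{7/3}\pi}.
\]
Hence
\begin{equation}\label{6-2}
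\sum_{y\in\{0,1\}^4}(-1)^{y_0+y_1+y_2+y_3}\,\Re\wp_0\bigl((0,\tfrac16,\tfrac16,\tfrac16)+y\bigr)=4\sqrt3\,\kappa\mathbf{K}^3 .
\end{equation}
The right-hand sides of \eqref{1-3} and \eqref{6-2} are algebraic multiples of $\Omega_{\Q(i)}^3$ and $\Omega_{\Q(\sqrt{-3})}^3$, so their quotient is transcendental. For this lattice the analogue of \eqref{1-1} thus fails already at the points of order dividing $12$.
\end{example}

\section{Values of Poisson lattice sums at rational points}\label{sec-7}

In this section we prove Theorem \ref{T-2}. Let $n=4$. Multiplying $\Lambda$ by an integer changes the values of $G$ by a rational factor, so we assume that the Gram matrix of $\Lambda$ is integral. Let $\Delta$ be its determinant. For $x\in V$ write
\[
\theta_x(\tau)=\sum_{\lambda\in\Lambda}e(|x+\lambda|^2\tau)=E_x(\tau)+h_x(\tau),
\]
where $E_x$ is an Eisenstein series and $h_x$ is a cusp form, both of weight $2$. At a division point we have
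\begin{equation}\label{7-1}
G(x)=L(E_x,1)+L(h_x,1).
\end{equation}

Suppose that $Nx\in\Lambda$, and put $M=4\Delta N^2$. By \cite[Proposition 2.1]{Sh3}, $\theta_x(N^2\tau)$ is a modular form on $\Gamma_1(M)$, and the diamond operators act on it by
\begin{equation}\label{7-2}
\langle d\rangle\,\theta_x(N^2\tau)=\Bigl(\frac{\Delta}{d}\Bigr)\theta_{ax}(N^2\tau)\qquad(ad\equiv1\bmod M).
\end{equation}
In particular $\theta_x$ is a form on $\Gamma(M)$. The Eisenstein and cuspidal subspaces for $\Gamma_1(M)$ are stable under $\langle d\rangle$ and have bases with rational Fourier coefficients. Hence $E_x$ and $h_x$ have rational coefficients, and each of them satisfies \eqref{7-2}.

The proof uses three lemmas.

\begin{lemma}\label{L-Eis}
If $x$ is a division point of order $N$, then $L(E_x,1)\in\cL$ and
\[
L(E_x,1)\ll_\Lambda N^{-1}(\log N)^2 .
\]
\end{lemma}

\begin{lemma}\label{L-cusp}
Let $h$ be a cusp form of weight $2$ on $\Gamma_1(M)$ with rational Fourier coefficients. If $L(h,1)\in\Qb+\cL$, then $L(\langle d\rangle h,1)=0$ for every $d$ prime to $M$.
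\end{lemma}

\begin{lemma}\label{L-equi}
Let $N_0\in\N$ and $\mathcal{A}=\{a\in\widehat{\Z}^\times\mid a\equiv1\bmod N_0\}$. Every infinite set of torsion points of $\R^4/\Lambda$ contains a sequence $(x^{(i)})$ of distinct points with the following property. All the $x^{(i)}$ lie in one coset $C$ of a subtorus of positive dimension, and every point of $C$ is the limit of a sequence $z^{(i)}\in\mathcal{A}x^{(i)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L-Eis}]
We express $E_x(N^2\tau)$ in the standard basis \cite[Theorem 4.6.2]{DS}. Its $L$-series is a $\Qb$-linear combination of functions
\[
r^{-s}L(s,\chi_1)L(s-1,\chi_2),\qquad(1-r^{1-s})\zeta(s)\zeta(s-1)\qquad(r\in\N).
\]
Here $\chi_1,\chi_2$ are primitive Dirichlet characters, not both trivial, and $\chi_1\chi_2$ is even. At $s=1$ the first function is an algebraic multiple of $L(1,\chi_1)$ if $\chi_1\neq1$, and of $L'(0,\chi_2)$ if $\chi_1=1$. The second equals $-\frac12\log r$. By Dirichlet's formulas, all these numbers lie in $\cL$.

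For the estimate we use the constant terms. For coprime $c,d$, let $A(c,d)$ be the constant term of $\theta_x|\gamma^{-1}$, where $\gamma\in\SL_2(\Z)$ has bottom row $(c,d)$. This is an even function of $(c,d)$ modulo $M$, and we extend it by zero to $(\Z/M\Z)^2$. The residue theorem for $\theta_x\,d\tau$ gives $\sum A(c,d)=0$. For $c>0$, the behaviour of $\theta_x(-d/c+iv)$ as $v\to0$ shows that
\[
A(c,d)=-\frac{c^2g}{4\sqrt\Delta},\qquad
g=\text{the mean value of }e\Bigl(-\frac dc\,|x+\lambda|^2\Bigr)\text{ over }\lambda\in\Lambda .
\]
Expanding $|g|^2$, we see that it is at most the density of those $\mu\in\Lambda$ for which $2\mu\cdot\Lambda\subset c\Z$. Such $\mu$ satisfy $2\Delta\mu\in c\Lambda$. Hence $|g|^2\leq(2\Delta/c)^4$, and $A\ll1$.

The substitution $\lambda\mapsto\lambda+c\mu$ with $\mu\in\Lambda$ multiplies $g$ by $e(-2d\,x\cdot\mu)$. Thus $g\neq0$ forces $2\Delta dx\in\Lambda$. So $A(c,d)=0$ unless $d$ is divisible by $N'=N/\gcd(N,2\Delta)$.

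Now put $B(c,d)=\frac12\sum_{j\geq1}\mu(j)j^{-2}A(jc,jd)$, where $\mu(j)$ is the M\"obius function. Only those $j$ prime to $M$ contribute. Therefore $B$ is again even and bounded, has sum zero, and vanishes unless $N'\mid d$. By Hecke \cite{He}, the series
\[
\sum_{(c,d)\neq(0,0)}B(c,d)(c\tau+d)^{-2}|c\tau+d|^{-s}\Big|_{s=0}
\]
is a holomorphic Eisenstein series. Its constant terms are $\sum_{j\neq0}j^{-2}B(jc,jd)=A(c,d)$, so it equals $E_x$. The non-constant part of its Fourier expansion is
\[
-\frac{8\pi^2}{M^2}\sum_{c,r\geq1}\ \sum_{d\bmod M}B(c,d)\,r\,e\Bigl(\frac{r(c\tau+d)}{M}\Bigr).
\]
In terms of the Hurwitz zeta-function and the polylogarithm, this gives
\begin{equation}\label{7-3}
L(E_x,s)=-\frac{8\pi^2}{M^2}\sum_{c=1}^M\ \sum_{d\bmod M}B(c,d)\,\zeta(s,c/M)\,\mathrm{Li}_{s-1}\bigl(e(d/M)\bigr).
\end{equation}

On the circle $|s-1|=1/\log M$ we have $\zeta(s,c/M)\ll M/c+\log M$. For $0<d<M$, Hurwitz's formula expresses the last factor of \eqref{7-3} through $\zeta(2-s,d/M)$ and $\zeta(2-s,1-d/M)$ with bounded coefficients. This factor is therefore $\ll M/\min(d,M-d)+\log M$. For $d=0$ it is $\zeta(s-1)\ll1$. Since $N'\mid d$, we obtain
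\[
L(E_x,s)\ll\frac1{M^2}\cdot M\log M\cdot\frac{M}{N'}\log M\ll\frac{(\log N)^2}{N}
\]
on this circle. The only possible pole of $L(E_x,s)$ is at $s=2$, which lies outside it. The maximum principle now gives the estimate at $s=1$.
\end{proof}

The next proof uses Ribet's description \cite{Ri2} of the endomorphisms of modular Jacobians by means of twists. We include the argument in the form that we need.

\begin{proof}[Proof of Lemma \ref{L-cusp}]
Let $J$ be the Jacobian of $X_1(M)$. We use the model over $\Q$ whose rational differentials correspond to the cusp forms with rational coefficients. The Hecke and diamond operators are defined over $\Q$ (see \cite[Chapter 7]{Sh1}). Let $\omega$ be the differential on $J$ given by $2\pi ih(\tau)d\tau$, and let $u\in\mathrm{Lie}\,J(\C)$ be integration from $i\infty$ to $0$. Then $L(h,1)=\omega(u)$, and $\exp u$ is algebraic because the cusps are algebraic points.

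Suppose that $\omega(u)=\beta_0+\sum_{j=1}^r\beta_j\log\alpha_j$ with algebraic $\alpha_j$, $\beta_j$. Apply Proposition \ref{P-AST} to the group $\mathbb{G}_a\times\mathbb{G}_m^r\times J$, the vector $(1,\log\alpha_1,\dots,\log\alpha_r,u)$, and the hyperplane defined by this relation. A connected algebraic subgroup of this product is the product of a linear group and an abelian subvariety of $J$. We thus obtain an abelian subvariety $J'\subset J$ over $\Qb$ with $\omega|_{J'}=0$ and $u\in\mathrm{Lie}\,J'(\C)$.

Since $L(\langle d\rangle h,1)=\omega(\langle d\rangle u)$, it suffices to show that $\omega$ vanishes on $\langle d\rangle J'$. The differential $\omega$ is defined over $\Q$, and $J'$ is a sum of simple subvarieties. So it is enough to prove:
\begin{equation}\label{7-4}
\text{if $B\subset J$ is simple over $\Qb$, then $\langle d\rangle B$ is a Galois conjugate of $B$.}
\end{equation}

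Fix a prime $\ell$, and let $\chi_\ell$ be the cyclotomic character of $G_\Q=\mathrm{Gal}(\Qb/\Q)$. The Tate module of $J$, tensored with $\overline{\Q}_\ell$, is a direct sum of two-dimensional representations $V_i$ attached to newforms. The operator $\langle d\rangle$ acts on $V_i$ by a character value $\varepsilon_i(d)$, and $\det V_i=\chi_\ell\varepsilon_i^{\pm1}$. The sign depends on conventions but not on $i$. Hence there is $g\in G_\Q$ such that
\begin{equation}\label{7-5}
\det(g\mid V_i)=\chi_\ell(g)\,\varepsilon_i(d)\qquad\text{for all }i.
\end{equation}
Multiplying $g$ by complex conjugation preserves \eqref{7-5}.

If the newform has complex multiplication by $K$, then $V_i$ is induced from $\mathrm{Gal}(\Qb/K)$. Otherwise $V_i$ is irreducible under every open subgroup of $G_\Q$ (see \cite[\S4]{Ri1}). Accordingly, $J$ is the sum of subvarieties $J_K$ and $J_0$ defined over $\Q$. Each $J_K$ is isogenous over $\Qb$ to a power of an elliptic curve with complex multiplication by $K$ \cite{Sh2}, while $J_0$ has no such factor by the irreducibility just quoted. Thus $B$ lies in one of these subvarieties. We show that $\langle d\rangle B=B^\sigma$ with $\sigma=g^2$.

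Suppose that $B\subset J_K$. We choose $g$ non-trivial on $K$. Then $g$ has trace zero on each $V_i$ belonging to $J_K$, so $\sigma$ acts there as the scalar $-\chi_\ell(g)\varepsilon_i(d)$. Hence $\sigma$ acts on the Tate module of $J_K$ as a scalar multiple of $\langle d\rangle$, and $B^\sigma=\langle d\rangle B$.

Suppose that $B\subset J_0$. Then $B$ is the image of an endomorphism $\alpha$ of $J_0$, which is fixed by an open normal subgroup $G'$ of $G_\Q$. Let $\alpha_{ij}:V_i\to V_j$ be a non-zero component of $\alpha$. By Schur's lemma, it is an isomorphism and spans $\mathrm{Hom}_{G'}(V_i,V_j)$. Therefore $g\alpha_{ij}g^{-1}=c_{ij}\alpha_{ij}$ for some scalar $c_{ij}$. Taking determinants and using \eqref{7-5}, we find $c_{ij}^2=\varepsilon_j(d)/\varepsilon_i(d)$. It follows that $\sigma\alpha\sigma^{-1}=\langle d\rangle\alpha\langle d\rangle^{-1}$. Comparing images gives $B^\sigma=\langle d\rangle B$. This proves \eqref{7-4}.
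\end{proof}

The third lemma is an elementary case of the equidistribution of Galois orbits of torsion points (compare \cite{Bi}).

\begin{proof}[Proof of Lemma \ref{L-equi}]
Let $\eta$ be a root of unity of order $r$, and put $R=\mathrm{lcm}(r,N_0)$. Consider the sum of $\eta^a$ over the units $a$ modulo $R$ with $a\equiv1\pmod{N_0}$. M\"obius inversion writes it as a signed sum of sums over progressions of difference $dN_0$, where $d\mid R$ and $\gcd(d,N_0)=1$. Such a sum vanishes unless $r\mid dN_0$, and then $dN_0=R$ and it has a single term. Hence the mean of $\eta^a$ over $\mathcal{A}$ has absolute value at most $\phi(N_0)/\phi(R)$, where $\phi$ is Euler's function. It tends to $0$ as $r\to\infty$.

By a diagonal argument, choose a sequence of distinct points $x^{(i)}$ in the given set such that, for every character $\xi$ of the torus, either $\xi(x^{(i)})$ is eventually constant or its order tends to infinity. The characters of the first kind form a saturated subgroup $\Xi$. It is a proper subgroup, because the points are distinct. So its annihilator $T$ is a subtorus of positive dimension. As $\Xi$ is finitely generated, we may discard finitely many terms and assume that all $x^{(i)}$ lie in one coset $C$ of $T$.

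Let $\nu_i$ be the uniform probability measure on $\mathcal{A}x^{(i)}$. Its Fourier coefficient at $\xi$ is independent of $i$ if $\xi\in\Xi$, and tends to $0$ otherwise. Thus $\nu_i$ converges weakly to the convolution of $\nu_1$ with the Haar measure of $T$. The support of this limit contains $C$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
Choose $N_0\in\N$ with $N_0y_j\in\Lambda$ for all $j$, and let $\mathcal{A}$ be as in Lemma \ref{L-equi}. Suppose that $\Phi(x)\in\Qb+\cL$. Take a multiple $N$ of $N_0$ with $Nx\in\Lambda$, and put
\[
h(\tau)=\sum_jc_j\,h_{x+y_j}(N^2\tau).
\]
By \eqref{7-1} and Lemma \ref{L-Eis} we have $L(h,1)\in\Qb+\cL$, so Lemma \ref{L-cusp} applies to $h$. For $a\in\mathcal{A}$ we have $a(x+y_j)=ax+y_j$ in $V/\Lambda$. In view of \eqref{7-2}, the cuspidal contribution to $\Phi(ax)$ therefore vanishes:
\begin{equation}\label{7-6}
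\Phi(ax)=\sum_jc_j\,L\bigl(E_{a(x+y_j)},1\bigr)\qquad(a\in\mathcal{A}).
\end{equation}
Taking $a=1$, we get $\Phi(x)\in\cL$. Since $\Qb\cap\cL=\{0\}$ by Baker's theorem \cite[Chapter 2]{Ba}, this proves (i).

Now suppose that we are given an infinite set of points $x$ with $\Phi(x)\in\Qb+\cL$. Take $x^{(i)}$ and $C$ from Lemma \ref{L-equi}. The order of $a(x^{(i)}+y_j)$ is at least $1/N_0$ times that of $x^{(i)}$, and so it tends to infinity. By \eqref{7-6} and Lemma \ref{L-Eis},
\[
\max_{a\in\mathcal{A}}|\Phi(ax^{(i)})|\to0\qquad(i\to\infty).
\]
The function $\Phi$ is continuous away from the points $-y_j$, and $|\Phi|$ tends to infinity at those points. Hence $C$ avoids the $-y_j$, and $\Phi$ vanishes on $C$. In particular $\Phi(x^{(i)})=0$. So the given set cannot consist of points with $\Phi(x)\neq0$, which proves (ii).

Finally, let all $c_j$ be positive, and suppose that (iii) fails. By the preceding paragraph, $\Phi$ vanishes on a line $x+\R w$ with $|w|=1$ which avoids its singularities. For each $j$ and $\lambda\in\Lambda$ we can write
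\[
|x+y_j+\lambda+tw|^2=(t-z_{j,\lambda})(t-\bar z_{j,\lambda}),\qquad z_{j,\lambda}\in\HH,\quad|z_{j,\lambda}|=|x+y_j+\lambda|.
\]
Lemma \ref{L-term} gives
\[
\sum_{j,\lambda}c_j\,\frac{d^3}{dt^3}\,\frac1{(t-z_{j,\lambda})(t-\bar z_{j,\lambda})}=0\qquad(t\in\R).
\]
For bounded complex $t$ and large $\lambda$, the terms are $O(|\lambda|^{-5})$. So the left-hand side is meromorphic on $\C$. The terms which have a pole at a given point $z_{j,\lambda}$ are positive multiples of one and the same function, so this pole does not cancel. This contradiction proves (iii).
\end{proof}

\end{document}
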